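# The boundary of the boundary for all Heisenberg groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Handelman determined the pure traces of the dimension group of one random walk on H₃(ℤ). We classify them for every finitely supported walk on every group whose commutator subgroup is central and cyclic. The same theorem extends Benoist's classification of positive harmonic functions from H₃(ℤ) to all these groups. The main tool is a de Finetti theorem for letter counts and signed area. We also determine the simple quotients for the torsion-free groups in this class. Finally, we show that Handelman's general theorem on simple quotients fails for a two-step nilpotent group.

## 1. Introduction

Let G be a finitely generated group. Let f = Σ f(s)s ∈ 𝕂G, where 𝕂 = ℤ or ℝ, have finite support S and positive coefficients. It is *admissible* if 1 ∈ S and S generates G as a semigroup.

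Handelman [H] studies the dimension group R_f of the Bratteli diagram with vertices (g,n), g ∈ Sⁿ, and edges (g,n) → (gs,n+1) of weight f(s). (He multiplies on the left; inversion exchanges the two conventions.) The pure traces of R_f are the extremal nonnegative harmonic functions on this diagram. They form the minimal space-time Martin boundary, which for equal weights is the *absolute* of Vershik and Malyutin.

### Previous results

- For nilpotent G, the faithful pure traces come from characters, by Margulis [M]. For abelian G, all pure traces are known; see [H] and [VM1].
- For G = H₃(ℤ) and f = 1+a+a⁻¹+b+b⁻¹, Handelman finds all pure traces and maximal order ideals [H, Theorem 14.5, Corollary 14.4]. Vershik and Malyutin state a description of the absolute for the standard generators, and call the general nilpotent case a difficult problem [VM2, §6.4].
- Benoist [B1, B2] treats every finitely supported measure on H₃(ℤ), for harmonic functions defined on the whole group. The extremal ones are characters or translates of functions induced from characters. He shows that this fails for a nilpotent group of class three. His theorem does not cover R_f, whose traces live on a cone in H₃(ℤ)×ℤ.

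In related work, [BT] classifies orbits of Busemann points of higher Heisenberg groups, and [DGP] decomposes the minimal space-time boundary of a general group by eigenvalue.

### New results

One framework contains both Handelman's and Benoist's problems. Let Γ be a group, S ⊂ Γ a nonempty finite set, and μ: S → (0,∞). Let Ω ⊂ Γ satisfy ΩS ⊂ Ω. A function h: Ω → [0,∞) is *harmonic* if h(g) = Σₛ μ(s)h(gs). It is *extremal* if it is nonzero and every harmonic function below it is a multiple of it.

Benoist's setting is Ω = Γ. For R_f, take Γ = G×ℤ, identify s with (s,1), put μ = f, and let Ω be the monoid generated by S.

We write S* for the set of finite words. A word also denotes its product in Γ, and weights such as μ are extended multiplicatively to words.

A *datum* (T,χ,γH) consists of:

- a nonempty subset T ⊂ S, generating a subgroup H;
- a homomorphism χ: H → (0,∞) such that the numbers p_t = μ(t)χ(t), t ∈ T, sum to 1;
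- a left coset γH.

Let W_T consist of the empty word and the words whose last letter is outside T. Following Benoist, the *induced function* is

$$I(g)=\sum_{u\in W_T,\; gu\in\gamma H}\mu(u)\,\chi(\gamma^{-1}gu)\in[0,\infty].$$

Changing γ within its coset multiplies I by a constant.

**Theorem A.** *Suppose [Γ,Γ] is central and cyclic. For all S, μ and Ω, the extremal harmonic functions on Ω are exactly the positive multiples of those induced functions that are finite on Ω and not identically zero there. Distinct such data give non-proportional functions.*

This classifies the pure traces of R_f for every f on every H₂ₙ₊₁(ℤ)×ℤᵏ. Section 4 reduces the finiteness condition to explicit inequalities for **every** admissible f on H₃(ℤ). It does the same on H₂ₙ₊₁(ℤ) under a general-position hypothesis, and gives a closed list for the standard walk in every dimension.

Theorem A rests on the following result. Let S be a finite alphabet and ω: S×S → ℤ antisymmetric. For a word w, let x(w) be its vector of letter counts, and define its *area* by

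$$A(w)=\sum_{i<j}\omega(w_i,w_j).$$

A finite measure P on S^ℕ is *ω-central* if the mass P[w] of the cylinder [w] depends only on (x(w),A(w)).

**Theorem B.** *If P is ω-central and every letter occurs infinitely often P-almost everywhere, then P is exchangeable.*

Theorem 9.1 of [H] asserts, for every group, that the quotient of R_f by a maximal order ideal has bounded width, has a unique trace, and is stationary. We prove a stronger conclusion for our groups and disprove the general assertion.

**Theorem C.**

1. *Let G be torsion-free with [G,G] central and cyclic, let f be admissible, and let M be a maximal order ideal of R_f. Then the diagram of R_f/M eventually has one vertex per level. Moreover R_f/M ≅ 𝕂[1/f(t)] for some t ∈ S.*
2. *There are a torsion-free two-step nilpotent group, a symmetric admissible f, and a maximal order ideal M such that R_f/M has a continuum of normalized pure traces. None of them is an induced function.*

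Part 2 also shows that "cyclic" cannot be omitted from Theorem A.

## 2. Proof of Theorem B

Extend ω bilinearly to letter counts, so that A(uv) = A(u)+A(v)+ω(u,v). Replacing a factor ab by ba lowers the area by 2ω(a,b). We write y = y₁y₂… for a point of S^ℕ.

We use the standard theory of sufficient statistics [D, DF] in the following form. Let σ(w) be either (x(w),A(w)) or x(w). The σ-fields 𝓕ₙ generated by σ(y₁…yₙ) and yₙ₊₁, yₙ₊₂, … decrease. Consider the probability measures having prescribed conditional laws given each 𝓕ₙ. Each of them is a mixture of extreme ones, and the extreme ones are trivial on ⋂𝓕ₙ, hence on the tail σ-field. This applies to ω-central measures and to the measures in the next lemma, which are a variant of the q-exchangeable measures of [GO].

**Lemma 2.1.** *Let q > 0. Let Q be a nonzero finite measure such that q^(−A(w))Q[w] depends only on x(w), and such that every letter occurs infinitely often almost everywhere. Then Q is a mixture of Bernoulli measures of full support. If ω ≠ 0, then q = 1.*

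*Proof.* We may assume that Q is an extreme probability measure. Let Q_x be the probability measure proportional to q^A on the words with count x, and let Q_x[v] be the probability of the prefix v. Put xₙ = x(y₁…yₙ). By reverse martingale convergence, Q_{xₙ}[v] → Q[v] almost surely for every v.

For a letter c, the difference A(cw)−A(w) depends only on x(w). Therefore, whenever yₙ = c and n > |v|,

$$Q_{x_n}[cv]=Q_{x_n}[c]\;Q_{x_{n-1}}[v].$$

There are infinitely many such n, so Q[cv] = Q[c]Q[v]. Thus Q is Bernoulli, and it has full support because every letter occurs. Finally, Q[ab] = Q[ba] > 0 gives q^(2ω(a,b)) = 1. ∎

To prove Theorem B, we may assume that P is an extreme probability measure.

**Step 0: removing central letters.** Let C be the set of letters c with ω(c,·) = 0. If C = S, there is nothing to prove.

For c ∈ C, the measure [v] ↦ P[cv] is ω-central, and P[cv] = P[vc] ≤ P[v]. By extremality P[cv] = p_c P[v] for a constant p_c. If w′ denotes w with the letters of C deleted, it follows that

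$$P[w]=P[w']\prod_{c\in C}p_c^{\,x_c(w)}.$$

The law P′ of y with the letters of C deleted satisfies P′[v] = κ^|v| P[v], where κ = Σ_{j≥0}(Σ_{c∈C} p_c)ʲ. This constant is finite because P′ is a probability measure. So P′ is ω-central on S∖C, and its exchangeability implies that of P. Decomposing P′ again, we may assume that P is extreme and C = ∅.

**Step 1: some noncommuting pair is adjacent infinitely often.** Let Bₙ be the event that ω(y_j,y_{j+1}) ≠ 0 for some j ≥ n. Fix a letter c. Up to a null set, {yₙ = c} is the disjoint union of the cylinders [ucvb], where

- |u| = n−1,
- ω(c,·) vanishes on every letter of v,
- ω(c,b) ≠ 0.

The cylinders [uvcb] have the same respective masses and lie in Bₙ. They are disjoint, because b is the first letter after u on which ω(c,·) is nonzero. Hence P(yₙ = c) ≤ P(Bₙ). Summing over c gives P(Bₙ) ≥ 1/|S| for all n.

By tail triviality, there are a, b with ω(a,b) ≠ 0 such that the factor ab almost surely occurs infinitely often. Replacing ω by −ω if necessary, assume that d := 2ω(a,b) > 0.

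**Step 2: switching.** We show that there is ρ ∈ [0,1] such that

$$x(u)=x(u'),\quad A(u)=A(u')+d\quad\Longrightarrow\quad(1-\rho)P[u]=\rho P[u'].\tag{1}$$

(Counting switches ab ↔ ba also underlies the ratio limit theorem of [B1].)

By tail triviality, there is a parity such that, almost surely, y_j y_{j+1} = ab for infinitely many j of that parity. Call the disjoint pairs (j,j+1) of that parity *slots*. A slot is *active* if it carries ab or ba. Let R_{n,N} be the proportion carrying ab among the first N active slots lying entirely beyond position n.

We have |R_{n,N}−R_{0,N}| ≤ n/N. Hence a weak L² limit point of (R_{0,N}) is tail measurable, and so equals a constant ρ.

Let u, u′ be as in (1), of length n. Replace the prefix u by u′, and change the k-th active slot beyond n from ba to ab. This preserves the counts and the area of the prefix ending at that slot. It therefore matches cylinders of equal mass bijectively. Averaging over k ≤ N gives

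$$\int_{[u]}(1-R_{n,N})\,dP=\int_{[u']}R_{n,N}\,dP.$$

Passing to the limit gives (1).

**Step 3: 0 < ρ < 1.** Some word u of positive mass contains ab. Switching that factor and applying (1) shows that ρ > 0.

To show that ρ < 1, it suffices to find a word u′ of positive mass having a rearrangement of area A(u′)+d. Fix y whose prefixes all have positive mass and which contains ab infinitely often. For any word v,

$$A(aabb\,v)+A(v\,aabb)=2A(ab\,v\,ab)+2d.$$

So each factor abvab can be rearranged with a strictly positive gain of area. (A similar observation appears in [BT, §2.2].)

Among d² disjoint factors of y of this form, some d have gains that are congruent modulo d. Rearranging these d factors gains md for some m ≥ 1. Now switch m−1 later factors ab to ba. The net gain is d, so a long enough prefix of y serves as u′.

**Step 4: dependence on the area.** Define q > 0 by q^d = ρ/(1−ρ). We claim that for m ≥ 0,

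$$x(u)=x(u'),\quad A(u)=A(u')+md\quad\Longrightarrow\quad P[u]=q^{md}P[u'].\tag{2}$$

For m = 0 this is ω-centrality. For m > 0, decompose both cylinders at the first active slot beyond position |u|. By (1),

$$P[u]=(1+q^d)\sum_vP[u\,v\,ba],\qquad P[u']=(1+q^{-d})\sum_vP[u'v\,ab],$$

where both sums run over the same words v. Since A(uvba)−A(u′vab) = (m−1)d, induction proves (2). Consequently there is a function φ with

$$P[w]=q^{A(w)}\,\varphi\big(x(w),\,A(w)\bmod d\big).$$

**Step 5: averaging.** Let D be the subgroup of ℤ/d generated by all the numbers 2ω(c,c′). The coset A(w)+D depends only on x(w).

Choose a word u₀ of positive mass with so many copies of every letter that some rearrangement contains d copies of each two-letter word, all disjoint. By switching some of these copies we obtain, for each nonzero r ∈ D, a rearrangement u_r of u₀ with A(u_r) ≡ A(u₀)+r modulo d. Put

$$Q[v]=\sum_{r\in D}q^{-A(u_r)}P[u_rv].$$

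This is a nonzero finite measure under which every letter occurs infinitely often. Moreover,

$$q^{-A(v)}Q[v]=q^{\omega(u_0,v)}\sum_{r\in D}\varphi\big(x(u_0v),\,A(u_0v)+r\big)$$

depends only on x(v). By Lemma 2.1, q = 1, and Q-almost every sequence contains every two-letter word infinitely often.

**Step 6: conclusion.** Since q = 1, (2) shows that replacing a factor ab by ba does not change P[w].

The measure [v] ↦ P[u₀v] is dominated by a multiple of Q. So with positive P-probability, and hence with probability one, every two-letter word occurs infinitely often. Steps 2–5 therefore apply to every pair with ω(a,b) > 0. Pairs with ω(a,b) = 0 can be switched by ω-centrality. Thus P[w] is invariant under all adjacent transpositions. ∎

## 3. Proof of Theorem A

Let z generate [Γ,Γ]. Choose an antisymmetric ω: S×S → ℤ with ab = ba·z^ω(a,b). If w and w′ are rearrangements of each other, then in Γ

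$$w=w'\,z^{(A(w)-A(w'))/2}.\tag{3}$$

A harmonic function h has *path measures* m_g on S^ℕ, for g ∈ Ω, defined by m_g[w] = μ(w)h(gw). Attach three quantities to a pair (g,y):

- the set T(y) of letters occurring infinitely often in y;
- the coset gy₁…yₙ⟨T(y)⟩, which is constant for large n;
- the vector of upper frequencies of the letters of y.

All three are invariant under (g,y) ↦ (gy₁, y₂y₃…). Say that a nonzero h has *type* (T,γH,p) if the three quantities take these values m_g-almost everywhere, for every g ∈ Ω.

**An extremal function has a type.** Let Φ(g,y) ∈ [0,1] be invariant and Borel in y. The function g ↦ ∫Φ(g,·)dm_g is harmonic and at most h, so it equals ch for a constant c. Then

$$\int_{[w]}\Phi(g,\cdot)\,dm_g=\mu(w)\,c\,h(gw)=c\,m_g[w]$$

for all w. Hence Φ(g,·) = c almost everywhere, with c independent of g.

Apply this to the upper frequencies. For a fixed g with h(g) > 0, the first two quantities take countably many values. Apply it also to the indicator of a pair of values that has positive mass.

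**A function with a type is induced.** Let h have type (T,γH,p), and put h_T(g) = m_g(T^ℕ). This vanishes off γH. The sets uT^ℕ, u ∈ W_T, partition a set of full measure, so

$$h(g)=\sum_{u\in W_T}\mu(u)\,h_T(gu).\tag{4}$$

In particular, we may choose γ in its coset so that γ ∈ Ω and h_T(γ) > 0.

The restriction of m_g to T^ℕ gives mass μ(w)h_T(gw) to the cylinder of w ∈ T*. By (3), it is ω-central. By Theorem B and de Finetti's theorem, it is a mixture of Bernoulli measures. Its frequencies equal p almost everywhere. So p is a probability vector on T, strictly positive because every letter of T occurs, and

$$\mu(w)\,h_T(gw)=p(w)\,h_T(g)\qquad(g\in\Omega,\ w\in T^*).\tag{5}$$

Taking g = γ shows that χ(w) = p(w)/μ(w) depends only on the product of w. Thus χ is a homomorphism on the monoid T⁺ generated by T.

Commutators in Γ are central, so u(vvu) = v(uuv) for all u, v. Hence T⁺ satisfies the Ore condition, H = T⁺(T⁺)⁻¹, and χ extends to H. For g ∈ Ω∩γH, choose w, w′ ∈ T* with gw′ = γw. Then (5) gives h_T(g) = h_T(γ)χ(γ⁻¹g). By (4), h = h_T(γ)I.

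**The converse.** Let I be finite and not identically zero on Ω. Define

$$m_g=\sum_{u\in W_T,\;gu\in\gamma H}\mu(u)\,\chi(\gamma^{-1}gu)\;\delta_u\otimes p^{\mathbb N},\tag{6}$$

where δ_u⊗p^ℕ is the law of u followed by independent letters of law p.

We have m_g = Σₛ μ(s) δₛ⊗m_{gs}. Indeed, the words su with u ∈ W_T are the nonempty words of W_T together with the single letters of T. The terms from the latter add up to the term of the empty word in (6).

So I is harmonic, its path measures are given by (6), and it has type (T,γH,p). Any nonzero harmonic h ≤ I has smaller path measures, and hence the same type. By the previous part, h is a multiple of I. Thus I is extremal. Finally, the type determines the datum, since χ(t) = p_t/μ(t). ∎

## 4. Which data give traces

From now on Γ = G×ℤ and Ω is the monoid generated by S. The identity I(1) = Σ_{|w|=n} μ(w)I(w) holds in [0,∞] by the computation above. So, for G as in Theorem A, a datum gives a pure trace exactly when **0 < I(1) < ∞**.

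Call a word u a *representative* if u ∈ γH, and give it the weight μ(u)χ(γ⁻¹u). Then I(1) is the total weight of the representatives in W_T. Call the letters outside T *defects*.

**Lemma 4.1.** *Suppose that u₁u₂ is a representative, that u₂ contains a defect, and that u₂ lies in H or centralizes H. Then I(1) = ∞. In particular, if 0 < I(1) < ∞, every word with product in H uses only letters of T.*

*Proof.* Delete the final run of T-letters from u₂. Conjugation by the remaining word is an inner automorphism of H, so it preserves χ. The words u₁vu₂, v ∈ T*, are then distinct representatives in W_T, with weights proportional to p(v). The sum of the p(v) is infinite. For the last assertion, let u₁ be any representative. ∎

Now let G = H₂ₙ₊₁(ℤ), with centre ⟨z⟩ and abelianization π: G → ℤ²ⁿ. Define ω by gg′ = g′g·z^ω(g,g′). It is the standard symplectic form evaluated at π(g) and π(g′).

Let Δ be the convex hull of π(S). For a face F of Δ, possibly Δ itself, put S_F = S∩π⁻¹(F). Call F *isotropic* if ω vanishes on F×F. An affine function that vanishes on F and is positive on Δ∖F defines a homomorphism λ_F: Γ → ℝ. This homomorphism is zero on S_F and positive on S∖S_F.

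Given a datum, write H∩⟨z⟩ = ⟨zᵐ⟩ with m ≥ 0. Define q > 0 by χ(zᵐ) = qᵐ if m > 0, and put q = 1 if m = 0. The *skeleton* s₁…s_k of a representative is its sequence of defects. For 1 ≤ i ≤ k, put

$$\sigma_i=s_i\cdots s_k,\qquad r_i(\theta)=\sum_{t\in T}p_t\,\theta^{\omega(t,\sigma_i)}.$$

Call the skeleton *stable* if one of the following holds:

- m > 0, and r_i(q) < 1 for all i;
- m = 0, and the *drifts* r_i′(1) are all positive or all negative.

**Proposition 4.2.** *Suppose I(1) > 0, and let F be the smallest face containing π(T).*

*(a) If F is not isotropic, then I(1) < ∞ if and only if T = S_F and γH = H. In that case the path measure is Bernoulli.*

*(b) If F is isotropic and π(T) = π(S_F), then I(1) < ∞ if and only if every skeleton is stable.*

The condition π(T) = π(S_F) is automatic when the set π(S_F) is affinely independent. So the proposition covers all data if this holds for every isotropic face. For admissible f on H₃(ℤ), the origin is interior to the polygon Δ, so the isotropic faces are vertices and all data are covered.

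*Proof of (a).* If T = S_F and γH = H, then λ_F shows that representatives have no defects. So I(1) < ∞.

Conversely, assume I(1) < ∞. The barycentre of π(T) lies in the relative interior of F. It is therefore a convex combination of all the π(s), s ∈ S_F, with positive rational coefficients. Clearing denominators gives a word in H⟨z⟩ that contains every letter of S_F. Rearrange it as abv with ω(a,b) ≠ 0.

The word (abv)^(2N) has area O(N). Its rearrangements

$$v^Na^{2N}b^{2N}v^N\qquad\text{and}\qquad v^Nb^{2N}a^{2N}v^N$$

have areas ±4N²ω(a,b)+O(N). By (3), for large N they lie in cosets Hzʲ with exponents j of opposite signs. A product of suitable positive powers of them lies in H. Lemma 4.1 now gives T = S_F.

Put c = |ω(a,b)|. Then zᶜ ∈ [H,H], so χ(zᶜ) = 1. Suppose that u ∈ W_T is a nonempty representative. If all letter counts of w ∈ T* are divisible by c, then wu = uw·z^ω(w,u) is a representative whose weight is p(w) times that of u. These p(w) have infinite sum, because a random walk on the finite group (ℤ/c)^T is recurrent. So the only representative in W_T is the empty word, and γH = H.

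*Proof of (b).* Here H is abelian. Fix a skeleton. For v₁,…,v_k ∈ T*,

$$v_1s_1\cdots v_ks_k=\sigma_1\,v_1\cdots v_k\,z^E,\qquad E=\sum_i\omega(v_i,\sigma_i).$$

This word is a representative exactly when E lies in a certain coset e+mℤ. Its weight is then a fixed constant times q^E ∏ p(v_i). We claim that the total weight for this skeleton is finite exactly when the skeleton is stable.

Let m > 0. If all r_i(q) < 1, the total is at most a constant times ∏(1−r_i(q))⁻¹. If r_i(q) ≥ 1 for some i, recurrence on ℤ/m gives

$$\sum_{v\in T^*,\; m\,\mid\,\omega(v,\sigma_i)}p(v)\,q^{\omega(v,\sigma_i)}=\infty.$$

Appending these words v to v_i in one representative shows that the total is infinite.

Let m = 0. If the drifts all have the same strict sign, some θ near 1 has r_i(θ) < 1 for all i. The total is then at most a constant times θ⁻ᵉ∏(1−r_i(θ))⁻¹. Otherwise one of two cases occurs.

- Drift i is zero. A centred finitely supported walk on ℤ is recurrent, so the words v with ω(v,σ_i) = 0 have Σp(v) = ∞.
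- Drifts i and j have opposite signs. By the renewal theorem [S], the Green function of each walk has a positive limit along its lattice in the direction of its drift. So the pairs (v,v′) with ω(v,σ_i)+ω(v′,σ_j) = 0 have Σp(v)p(v′) = ∞.

Appending v to v_i, and in the second case v′ to v_j, gives an infinite total. This proves the claim.

It remains to show that if all skeletons are stable, there are finitely many. Suppose a representative u₁su₂ has a defect s ∈ S_F. Choose t ∈ T with π(t) = π(s). Then u₁tu₂s = u₁su₂t in Γ, so u₁tu₂s is a representative. Its skeleton has r_k ≡ 1 and is not stable. Hence λ_F is positive on every defect that occurs. Its values on a skeleton sum to λ_F(γ), which bounds the length of the skeleton. ∎

**Example.** On H₃(ℤ) with ab = baz, take f = 1+a+a⁻¹+b+b⁻¹+az. Let T = {a,az}, χ(z) = q and γ = bᵏ with k ≥ 1. The only skeleton is bᵏ, and it is stable exactly when q < 1. So one extra generator produces continuous families of non-Bernoulli pure traces. Handelman's walk has only countably many such traces.

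For the standard walk on H₂ₙ₊₁(ℤ), take generators with a_ib_i = b_ia_iz and all other pairs commuting. Let J permute the nontrivial letters by a_i ↦ b_i ↦ a_i⁻¹ ↦ b_i⁻¹ ↦ a_i. Then ω(t,Jt) = 1.

**Corollary 4.3.** *Let f = 1+Σ(a_i+a_i⁻¹+b_i+b_i⁻¹). The path measures of the pure traces of R_f are the positive multiples of the following.*

1. *Bernoulli measures with pₛ proportional to ψ(s), for a positive character ψ of G.*
2. *Bernoulli measures on any alphabet that contains neither 1 nor a pair of inverse letters.*
3. *The measures*

$$\sum_{u\in U}\Big(\prod_{t\in T}p_t^{\,x_t(u)}\Big)\,\delta_u\otimes p^{\mathbb N}.$$

*In case 3, T is a nonempty set of nontrivial letters meeting each J-orbit at most once, and p is a positive probability vector on T. The further parameters are ε = ±1, integers k_t ≥ 0 (t ∈ T) not all zero, and an integer N ≥ 0. The set U consists of the words u ∈ W_T over T∪J^εT that have k_t copies of J^εt for each t, and exactly N pairs i < j with u_i ∈ T and u_j = J^εu_i.*

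For n = 1, the choices of T and ε give Handelman's eight families.

*Proof.* Here Δ is the cross-polytope. If F = Δ, Proposition 4.2(a) gives case 1. Otherwise T = S_F and π(T) is linearly independent, so p is arbitrary. The coset γH = H gives case 2.

By Proposition 4.2(a), we may now assume that T meets each J-orbit at most once and that γH ≠ H. Then m = 0. Suppose I(1) < ∞, and let u ∈ W_T be a representative.

No representative contains a pair s, s⁻¹ with s ≠ 1. To see this, delete such a pair from a representative w to get w₁, so that w = w₁zʲ in G for some j. For t ∈ T and a suitable sign η, the word w₂ = (Jt)^(−η) t^|j| (Jt)^η equals t^|j| zʲ in G. Then w₁w₂ = wt^|j| in Γ, contradicting Lemma 4.1.

Applying this to ut shows that u contains no t⁻¹ with t ∈ T. The letter 1, and the letters from J-orbits disjoint from T, could be moved together to the end of u. Lemma 4.1 therefore excludes them. So every defect has the form J^(±1)t, with only one sign for each t.

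Suppose that Jt and J⁻¹t′ both occur. Moving the letters of the orbit of t to the end gives a skeleton with positive last drift. Doing the same for t′ gives a negative last drift. The two skeletons have the same first drift, so they cannot both be stable. Hence u belongs to one of the sets U.

Conversely, each u ∈ U has product

$$\prod_t(J^\varepsilon t)^{k_t}\cdot z^{\varepsilon N}\cdot\prod_t t^{\,x_t(u)}.$$

The set T∪J^εT is the vertex set of a face, so all representatives of uH use only these letters. The displayed formula shows that those in W_T are exactly the words of U, with the stated weights. All their drifts have sign ε, so Proposition 4.2(b) applies. ∎

## 5. Proof of Theorem C

We use the standard description of order ideals in a Bratteli diagram. They correspond to the vertex sets V that are closed under predecessors and in which every vertex has a successor. The ideal M is spanned by the vertices outside V, and R_f/M is the limit of the subdiagram V. The ideal M is maximal exactly when V is nonempty and each of its vertices is joined to every vertex of V at all sufficiently high levels.

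### Part 1

A pure trace of R_f/M lifts to a pure trace of R_f, which is an induced function I by Theorem A. Since R_f/M is simple, V = {I > 0}. Let u be a representative.

Every vertex of V at a high level has the form uv for a word v. Since I(uv) > 0, some word vv′ lies in H. Lemma 4.1 gives v ∈ T*.

The torsion-free nilpotent group Γ has a bi-invariant total order. Let t be the largest element of T, and let t′ ∈ T. The vertices ut′ and utʲ lie in V. So for large j there is a word v of length j−1 with t′v = tʲ. By Lemma 4.1, v ∈ T*, and the order then forces t′ = t.

Thus T = {t}, and the high levels of V consist of the single vertices utʲ. Consecutive ones are joined with weight f(t), so the limit is 𝕂[1/f(t)]. ∎

### Part 2

Fix positive integers ℓ₁, ℓ₂, … with

$$\ell_k>(\ell_1+\dots+\ell_{k-1})^3.\tag{7}$$

Let N_ab(w) count the pairs i < j with w_i = a and w_j = b. Lejeune, Rigo and Rosenfeld [LRR, §5] discovered that three-letter words with rapidly growing cyclic blocks are determined by their letter and pair counts. We prove the variant that we need.

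**Lemma 5.1.** *Let c₁, c₂, … run periodically through three letters, and let wₙ = c₁^ℓ₁ ⋯ cₙ^ℓₙ. Let w be a rearrangement of wₙ with N_ab(w) ≥ N_ab(wₙ) for each of the three pairs (a,b) = (c_k,c_{k+1}). Then w = wₙ.*

*Proof.* We use induction on n; the case n ≤ 1 is trivial. Name the letters in cyclic order a, b, c, with cₙ = a and cₙ₋₁ = c. The hypotheses say that

$$N_{ab}(w)\ge N_{ab}(w_{n-1}),\qquad N_{cb}(w)\le N_{cb}(w_{n-1}),\qquad N_{ac}(w)\le N_{ac}(w_{n-1}).$$

Let L = |wₙ₋₂|, and let α and β be the numbers of a's and c's in wₙ₋₁. Then N_cb(w) ≤ L² and N_ac(w) ≤ αβ. Call the last ℓₙ occurrences of a in w *late*.

Suppose a late a precedes some b. Then α+1 ≤ L, since wₙ₋₂ contains α letters a and at least one b. In w, that b is preceded by at least α+1 letters a and by at most L² letters c. Hence

$$(\alpha+1)(\beta-L^2)\le N_{ac}(w)\le\alpha\beta.$$

This gives β ≤ L³ < ℓₙ₋₁ ≤ β, which is impossible.

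So deleting the late a's leaves N_ab and N_cb unchanged, and it does not increase N_ac. By induction, the resulting word is wₙ₋₁. The third inequality then shows that no late a precedes a c. Hence w = wₙ. ∎

Let G be the two-step nilpotent group with generators ξ_i, i ∈ ℤ/7, and the additional relations [ξ_i,ξ_{i+1}] = 1. Its abelianization is ℤ⁷ and its commutator subgroup is ℤ¹⁴, so it is torsion-free. Put f = 1+Σ(ξ_i+ξ_i⁻¹).

Let Π be the poset made of disjoint chains B₁, B₂, …, with |B_k| = ℓ_k, in which all of B_k lies below all of B_l whenever l ≥ k+2. Consecutive chains are incomparable. Label the elements of B_k by ξ_k, with the index read modulo 7.

Incomparable elements have commuting labels. So all linear extensions of a finite down-set K ⊂ Π spell the same vertex v(K) ∈ Ω. Elements with the same label form a chain, so the abelianization shows that v is injective. Let V be its image.

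**Every path from the root to v(K) spells a linear extension of K.** First let K = B₁∪…∪Bₙ, and put W = ξ₁^ℓ₁ ⋯ ξₙ^ℓₙ. Let w be a word with the same length and product as W. Exponent sums show that w is a rearrangement of W.

For distinct nonadjacent i, j ∈ ℤ/7, there is a homomorphism G → H₃(ℤ) that sends ξ_i, ξ_j to the standard generators and kills the other generators. It shows that w and W have the same pair count for (ξ_i,ξ_j).

The triples {k,k+2,k+5} and {k,k+3,k+5} consist of pairwise nonadjacent indices. Condition (7) passes to subsequences. So by Lemma 5.1, w and W have the same subword on each such triple.

Match the j-th occurrence of each letter in w with the j-th element of Π bearing that label. Then B_k precedes B_{k+2} and B_{k+3} in w. Every integer at least 2 is a sum of 2s and 3s, so w spells a linear extension.

For general K, extend the path to v(B₁∪…∪Bₙ) for large n. The original path then spells a linear extension of some down-set, and this down-set is K because v is injective.

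**V defines a maximal order ideal.** By the previous claim, V is closed under predecessors, and its edges correspond to adding one element to a down-set. Each vertex has a successor. A given finite down-set lies in every sufficiently large one, because a large one meets a chain B_l of high index. So V defines a maximal order ideal M.

**The quotient has a continuum of pure traces.** The poset Π is the union of two chains, formed by the odd blocks and the even blocks. Identify a down-set with the point (i,j) that counts its elements in these two chains, and call such points *good*.

Put E_k = ℓ_k+ℓ_{k−2}+⋯. A point fails to be good exactly when, for some k, the coordinate of the parity of k is less than E_k and the other coordinate exceeds E_{k+1}. By (7), E_{k+1}/E_k → ∞. So for each δ > 0, all but finitely many points with δ < i/j < 1/δ are good.

For 0 < p < 1, consider the walk with steps (1,0) and (0,1), of probabilities p and 1−p. Let e_p(i,j) be the probability that the walk started at (i,j) visits only good points. By the law of large numbers, the walk is almost surely good from some time on, so e_p is positive at some good point. Every good point can be reached from the origin through good points. Hence e_p(0,0) > 0.

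The function pⁱ(1−p)ʲe_p(i,j) is harmonic on V, so it is a trace of R_f/M. Under its path measure, the frequency of steps in the odd chain is p almost everywhere. The same therefore holds for almost every one of its pure components. Different values of p thus give different pure traces.

Finally, a nonzero induced function is positive at utʲ for all j, where u is a representative and t ∈ T. But every infinite path in V exhausts Π, and so uses all seven letters infinitely often. Hence no trace of R_f/M is induced. ∎

A diagram of bounded width has only finitely many pure traces, and a simple stationary dimension group has only one. So this example contradicts all three assertions of [H, Theorem 9.1]. In particular, the uniform bound claimed in [H, Lemma 9.16] fails for it.

**What remains open.** For data outside Proposition 4.2, the condition in Theorem A is left as the convergence of the series I. We also do not know whether Theorem A holds when [Γ,Γ] is central of rank two.
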